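# Small Intersection of Covering Cycles in $k$-Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture of Smith, recorded in 1984, states that any two longest cycles of a $k$-connected graph have at least $k$ common vertices. Chen, Chen, and Liu proposed a stronger statement that does not refer to length: the vertices of any two cycles of a $k$-connected graph can be covered by two cycles with at least $k$ common vertices. They verified it for $k\le 6$. We show that their conjecture is false for every $k\ge 19$, even for $k$-trees. For each such $k$ we construct a $k$-tree whose vertex set can be covered by two cycles, and in which any two such cycles share exactly $k-1$ vertices. We also show that the corresponding statement for paths is false for every $k\ge 18$.

## 1 Introduction

Two cycles *cover* a set of vertices if each vertex of the set lies on at least one of them. Covering pairs of cycles arise in the study of Smith's conjecture, which asserts that, for $k\ge 2$, any two longest cycles of a $k$-connected graph share at least $k$ vertices. The conjecture was recorded by Grötschel [6] in 1984 and is among the unsolved problems listed by Bondy and Murty [1].

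Grötschel [6] showed that if two longest cycles of a 2-connected graph have different vertex sets and at most five common vertices, then these common vertices separate the graph. Stewart and Thompson [14] extended this to seven common vertices, which gives Smith's conjecture for $k\le 8$. For general $k$, Chen, Faudree, and Gould [3] proved that there are $\Omega(k^{3/5})$ common vertices. The exponent was raised to $5/8$ by Groenland, Longbrake, Steiner, Turcotte, and Yepremyan [5], to $2/3$ by Ma and Zhao [11], and to $8/11$ by D. M. Chen [2]. In 2026, Ma, Ning, and Zhao [10] obtained the linear bound $k/600$, and Gutiérrez [7] proved the conjecture for graphs with at most $9k-30$ vertices.

A classical way to show that two cycles with few common vertices are not both longest is to cut them into pieces and reassemble the pieces along connecting paths. This produces two cycles that cover the old ones and have more common vertices. J. Chen, L. Chen, and D. Liu conjectured that such an improvement is possible as long as there are fewer than $k$ common vertices.

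**Conjecture 1** ([4])**.** Let $k\ge 2$ and let $C$ and $D$ be cycles in a $k$-connected graph. Then the graph contains cycles $C^*$ and $D^*$ such that
$$V(C)\cup V(D)\subseteq V(C^*)\cup V(D^*)\qquad\text{and}\qquad |V(C^*)\cap V(D^*)|\ge k .$$

Conjecture 1 implies Smith's conjecture. Indeed, if $C$ and $D$ are longest cycles, then $C^*$ and $D^*$ have no larger total length and no smaller union, so their intersection is no larger either. The conjecture was also intended as a tool for the Fouquet–Jolivet conjecture on circumference and independence number, which O, West, and Wu [13] proved by other means. Chen, Chen, and Liu gave the following evidence.

**Theorem 2** ([4])**.** Conjecture 1 holds for $k\le 6$. For every $k\ge 2$, it holds with the bound $k$ replaced by $(\sqrt[3]{256}+3)^{-3/5}\,k^{3/5}$.

We disprove Conjecture 1 for every $k\ge 19$. Our counterexample is a $k$-tree, and in particular a $k$-connected chordal graph. Its vertex set is covered by two cycles, and any two cycles that cover it have exactly $k-1$ common vertices.

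The closest earlier example is the Petersen graph, the well-known obstruction to extending the separation theorems of [6, 14]. Two 9-cycles that omit adjacent vertices cover this graph, their eight common vertices do not separate it, and no covering pair has a larger intersection. However, the Petersen graph is only 3-connected. A counterexample to Conjecture 1 needs a connectivity that exceeds the size of the intersection, and none of the many edges that this requires may allow a better pair of cycles.

In Section 2 we introduce an auxiliary graph, the skeleton, which consists of a ring of 4-cycles and a tree. Section 3 contains the proof of the main theorem. There we choose the tree so that none of its edges can be used to reassemble the two cycles of the ring, and then extend the skeleton to a $k$-tree. Section 4 treats paths, and Section 5 discusses the relation to Smith's conjecture and the questions that remain.

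## 2 Preliminaries and definitions

Graphs are finite and simple. A *$k$-tree* is a graph obtained from the complete graph $K_k$ by repeatedly adding a new vertex and joining it to the vertices of a clique of size $k$. The graph $K_{k+1}$ is $k$-connected, and adding a vertex with $k$ neighbors preserves $k$-connectivity. This gives the following standard fact.

**Proposition 3.** Every $k$-tree with more than $k$ vertices is $k$-connected.

Let $m\ge 3$ and consider the disjoint sets
$$X=\{x_0,\dots,x_{m-1}\}\qquad\text{and}\qquad M=\{a_1,b_1,\dots,a_m,b_m\},$$
where we put $x_m=x_0$. For $1\le j\le m$, we call $\{a_j,b_j\}$ a *slot*, and $x_{j-1}$ and $x_j$ its *ends*. Join both vertices of each slot to both of its ends. The resulting $4m$ edges are the *spokes*. Given a tree $T$ with vertex set $M$, the *skeleton* $S(T)$ is the graph on $X\cup M$ formed by the spokes and the edges of $T$. The edges of $T$ are called *links*.

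Two cycles $Z_1$ and $Z_2$ of $S(T)$ are *complementary* if every spoke belongs to exactly one of them. Each vertex of $X$ is incident with four spokes, so complementary cycles both contain $X$. For example,
$$x_0a_1x_1a_2\cdots a_mx_0\qquad\text{and}\qquad x_0b_1x_1b_2\cdots b_mx_0 \tag{1}$$
are complementary.

Fix complementary cycles $Z_1$ and $Z_2$. A link is *used* if it belongs to at least one of them, and a vertex of $M$ is *active* if it is incident with a used link. Every $x\in X$ is an end of two slots. We call $x$ *straight* if each cycle has one spoke from $x$ to each of these slots. Otherwise $x$ is *turning*. In that case one cycle has both spokes from $x$ to one slot, and the other cycle has both spokes from $x$ to the other slot.

The next two lemmas hold for every tree $T$.

**Lemma 4.** The used links form a matching, and each of them belongs to both cycles. An active vertex has one spoke in each cycle. An inactive vertex of $M$ has both spokes in the same cycle and does not lie on the other cycle.

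*Proof.* Let $v\in M$. The sum of the degrees of $v$ in $Z_1$ and $Z_2$ is even and at most 4, and the spokes contribute exactly 2 to it. So the links contribute 0 or 2. Consequently, the links that belong to exactly one cycle form a subgraph of $T$ in which all degrees are even. Since $T$ is a tree, this subgraph has no edges. Every used link therefore contributes 2 at each of its endpoints, and so the used links form a matching.

An active vertex has exactly one link in each cycle, and hence exactly one spoke in each cycle. A cycle through an inactive vertex must contain both of its spokes. $\square$

**Lemma 5.**

(a) A slot contains exactly one active vertex if and only if exactly one of its ends is turning.

(b) If a slot contains no active vertex, then each cycle joins the two ends by a path of length 2 through the slot. In particular, both ends are straight.

*Proof.* Count the spokes of $Z_1$ that are incident with the slot. By Lemma 4, their number has the same parity as the number of active vertices in the slot. It also has the same parity as the number of straight ends. This proves (a).

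If the slot has no active vertex, then each of the two paths of length 2 through it lies in one of the cycles. They cannot lie in the same cycle, since that cycle would then have length 4 and miss a vertex of $X$. This proves (b). $\square$

## 3 Intersection of covering cycles in $k$-trees

The proof has four steps. After choosing the tree $T$, we show in Lemma 6 that the used links are described by a permutation of at most six indices. In Lemma 7 we determine how the two cycles run near the used links. In Lemma 8 we deduce that no link is used, because otherwise one of the cycles would close too early. Finally, we construct the $k$-tree and show in Lemma 9 that its covering pairs of cycles come from complementary cycles of the skeleton.

Let $k\ge 19$ and $m=k-1$. We group the first 18 slots into six *blocks*. For $1\le i\le 6$, block $i$ consists of the three consecutive slots
$$L_i=\{a_{3i-2},b_{3i-2}\},\qquad \{h_i,t_i\},\qquad R_i=\{a_{3i},b_{3i}\},$$
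where $h_i=a_{3i-1}$ and $t_i=b_{3i-1}$. The six vertices $h_i$ are the *hubs*. Indices of blocks and hubs are read modulo 6.

The tree $T$ consists of the path $h_1h_2\cdots h_6$ together with one edge from each other vertex of $M$ to a hub. For a vertex of block $i$, this hub is given by the following table.

| | vertices of $L_i$ | the vertex $t_i$ | vertices of $R_i$ |
|---|---|---|---|
| $i$ odd | $h_{i-1}$ | $h_{i-1}$ | $h_{i+1}$ |
| $i$ even | $h_{i+1}$ | $h_{i-1}$ | $h_{i-1}$ |

The vertices $a_j$ and $b_j$ with $j>18$, if there are any, are joined to $h_1$. Thus the leaves of $T$ are exactly the vertices that are not hubs.

In Lemmas 6 to 8, we let $Z_1$ and $Z_2$ be complementary cycles of $S(T)$, and we let $I$ be the set of indices $i$ for which $h_i$ is active.

**Lemma 6.** For each $i\in I$, block $i$ contains exactly one active leaf $p_i$, and there are no other active leaves. Moreover, there is a permutation $\pi$ of $I$ such that the used links are exactly the edges $p_ih_{\pi(i)}$ with $i\in I$.

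*Proof.* Let $i\in I$. If $t_i$ is inactive, then an end of the slot $\{h_i,t_i\}$ is turning by Lemma 5(a). This vertex is also an end of $L_i$ or of $R_i$, and that slot contains an active vertex by Lemma 5(b). So in every case block $i$ contains an active leaf. Since the blocks are disjoint, there are at least $|I|$ active leaves.

On the other hand, by Lemma 4, the used links match distinct active leaves to distinct active hubs. Hence there are exactly $|I|$ active leaves, one in each block $i$ with $i\in I$, and every active hub is matched to one of them. $\square$

By the table, $\pi(i)\in\{i-1,i+1\}$ for every $i\in I$.

**Lemma 7.** Let $i\in I$, with $1\le i\le 6$, and let $Z\in\{Z_1,Z_2\}$. The spokes of $Z$ that are incident with block $i$ form two disjoint paths from $\{x_{3i-3},x_{3i}\}$ to $\{h_i,p_i\}$. Call $i$ *positive for $Z$* if the path from $x_{3i-3}$ ends at $h_i$, and *negative for $Z$* if it ends at $p_i$. Then the following hold.

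(a) If $p_i\in R_i$, then $i$ is positive for both cycles.

(b) If $p_i\in L_i$, then $i$ is negative for both cycles.

(c) If $p_i=t_i$, then $i$ is positive for one cycle and negative for the other.

*Proof.* Write $y=x_{3i-2}$, $w=x_{3i-1}$, and $z=x_{3i}$.

Suppose that $R_i=\{p_i,q\}$. The slot $L_i$ has no active vertex. By Lemma 5(b), each cycle joins $x_{3i-3}$ to $y$ through $L_i$, and $y$ is straight. The slot $\{h_i,t_i\}$ has exactly one active vertex, so $w$ is turning by Lemma 5(a). Hence one cycle contains $wh_i$ and $wt_i$, and the other contains $wp_i$ and $wq$. The vertices $h_i$ and $p_i$ are active, while $t_i$ and $q$ are not. By Lemma 4, the first cycle contains the paths $y\,t_i\,w\,h_i$ and $z\,p_i$, and the second contains the paths $y\,h_i$ and $z\,q\,w\,p_i$. This accounts for all spokes at the block and proves the lemma in case (a). Case (b) is the mirror image.

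Suppose now that $p_i=t_i$. By Lemma 5(b), each cycle joins $x_{3i-3}$ to $y$ through $L_i$ and joins $z$ to $w$ through $R_i$. Both $y$ and $w$ are straight, so each cycle has exactly one spoke from each of them to $\{h_i,t_i\}$. These two spokes end at different vertices by Lemma 4. Finally, $i$ is positive precisely for the cycle that contains the spoke $yh_i$. $\square$

Let $Z\in\{Z_1,Z_2\}$ and suppose that $i,i+1\in I$. For $i\le 5$, two of the paths given by Lemma 7 meet at $x_{3i}$, and we denote their union by $A_i$. For $i=6$, we obtain $A_6$ in the same way from the path of block 6 at $x_{18}$ and the path of block 1 at $x_0$. If $m>18$, we connect them through the slots outside the blocks by Lemma 5(b). In all cases, $A_i$ is one of the paths into which $Z$ falls when its links are deleted, and
$$A_i\ \text{ joins }\ \begin{cases}p_i&\text{if $i$ is positive}\\ h_i&\text{if $i$ is negative}\end{cases}\quad\text{to}\quad \begin{cases}h_{i+1}&\text{if $i+1$ is positive}\\ p_{i+1}&\text{if $i+1$ is negative.}\end{cases} \tag{2}$$
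Here the signs refer to $Z$. For a fixed $Z$, the paths $A_i$ are pairwise disjoint.

**Lemma 8.** Complementary cycles of $S(T)$ contain no link. Their common vertices are exactly the vertices of $X$.

*Proof.* The second statement follows from the first and Lemma 4. Suppose that a link is used, so that $I\ne\varnothing$.

If $\pi(i)=i+1$, then either $\pi(i+1)=i$ or $\pi(i+1)=i+2$, and the analogous statement holds in the opposite direction. So either $\pi$ interchanges two consecutive indices, or $I$ contains all six indices and $\pi$ is a rotation by $+1$ or by $-1$. In each case we find, in one of the two cycles, a nonempty 2-regular subgraph that misses a used link. This is a contradiction, because both cycles contain all used links and a cycle has no proper nonempty 2-regular subgraph.

*Case 1. There is an index $i$ with $\pi(i)=i+1$ and $\pi(i+1)=i$.*

Suppose first that $i$ is odd. The table gives $p_i\in R_i$ and $p_{i+1}\in R_{i+1}\cup\{t_{i+1}\}$. By Lemma 7, there is a cycle $Z\in\{Z_1,Z_2\}$ for which both $i$ and $i+1$ are positive. By (2), its path $A_i$ joins $p_i$ to $h_{i+1}$. Together with the link $p_ih_{i+1}$, this path forms a cycle that misses the link $p_{i+1}h_i$.

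If $i$ is even, then $p_i\in L_i$ and $p_{i+1}\in L_{i+1}\cup\{t_{i+1}\}$. Now there is a cycle $Z$ for which both indices are negative. Its path $A_i$ joins $h_i$ to $p_{i+1}$. Together with the link $p_{i+1}h_i$, this path forms a cycle that misses the link $p_ih_{i+1}$.

*Case 2. We have $\pi(i)=i+1$ for all six indices.*

Here $p_1\in R_1$, $p_2\in L_2$, and $p_3\in R_3$. So the indices 1 and 3 are positive for $Z_1$, and the index 2 is negative. By (2), the path $A_1$ joins $p_1$ to $p_2$, and the path $A_2$ joins $h_2$ to $h_3$. These two paths and the links $p_1h_2$ and $p_2h_3$ form a cycle that contains only two of the six used links.

*Case 3. We have $\pi(i)=i-1$ for all six indices.*

For odd $i$, the table gives $p_i\in L_i\cup\{t_i\}$. By Lemma 7, each of the indices 1, 3, 5 is therefore negative for at least one of the two cycles. Hence some $Z\in\{Z_1,Z_2\}$ has at least two negative indices. Let $i$ be negative for $Z$, and let $i+d$ be the next negative index in cyclic order. Then $1\le d\le 5$.

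By (2), the endpoints of the disjoint paths $A_i,\dots,A_{i+d-1}$ of $Z$ are exactly the vertices
$$h_i,\ h_{i+1},\ \dots,\ h_{i+d-1}\qquad\text{and}\qquad p_{i+1},\ p_{i+2},\ \dots,\ p_{i+d}.$$
The links $p_{j+1}h_j$ with $i\le j<i+d$ form a perfect matching of these vertices. So these paths and links form a 2-regular subgraph of $Z$ that contains only $d$ of the six used links. $\square$

We now construct the graph $G_k$. Make $X$ a clique, join every vertex of $X$ to every vertex of $M$, and add the edges of $T$. Since $|X|=k-1$, the result is a $k$-tree: start with $X$ and a root of $T$, and add each further vertex of $T$ after its parent.

Next we attach a gadget for each spoke $e=xv$, where $x\in X$ and $v\in M$. The gadget uses an unbalanced complete bipartite graph to fix the endpoints of a spanning path. This is a standard device, familiar for instance from Meredith's construction [12].

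Let $y_1,\dots,y_s$ be the vertices of $X\setminus\{x,x_0\}$, and put $Q_0=X\cup\{v\}$. For $r=1,\dots,s$, add a new vertex $u_r$ adjacent to the vertices of $Q_{r-1}$, and put
$$Q_r=(Q_{r-1}\setminus\{y_r\})\cup\{u_r\}.$$
Each $Q_r$ is a clique of size $k$, and $Q_s=\{x,x_0,v,u_1,\dots,u_s\}$. Now add an independent set $W_e$ of $s+1$ new vertices, each adjacent to the vertices of $Q_s$. We call $V_e=\{u_1,\dots,u_s\}\cup W_e$ the *gadget* of $e$.

Let $G_k$ be the graph obtained by attaching all $4m$ gadgets. It is a $k$-tree. The four gadgets with $x=x_0$ have $2k-3$ vertices and all others have $2k-5$, so
$$|V(G_k)|=3(k-1)+4(2k-3)+4(k-2)(2k-5)=8k^2-25k+25 .$$

For every spoke $e=xv$, the following hold.

- **(G1)** Every edge leaving $V_e$ ends in $X\cup\{v\}$. If it starts in $W_e$, then it ends in $\{x,x_0,v\}$.
- **(G2)** There is a path from $x$ to $v$ whose set of internal vertices is $V_e$.
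- **(G3)** Every path with vertex set $V_e$ has both endpoints in $W_e$.

Property (G1) holds by construction. For (G2), alternate between $W_e$ and $\{u_1,\dots,u_s\}$. For (G3), note that $s+1$ pairwise nonadjacent vertices on a path with $2s+1$ vertices must occupy the odd positions.

An *expansion* of a cycle of $S(T)$ is a cycle of $G_k$ obtained by replacing each of its spokes with a path as in (G2).

**Lemma 9.** Any two cycles that cover $V(G_k)$ are expansions of complementary cycles of $S(T)$.

*Proof.* Let $C_1$ and $C_2$ cover $V(G_k)$. A *contact* of a gadget $V_e$ is an edge of $C_1$ or $C_2$ between $V_e$ and $X$, where an edge that lies in both cycles counts as two contacts. Each cycle has at most $2m$ edges incident with $X$, and hence at most $2m$ contacts.

Let $e=xv$ be a spoke, and suppose that $C_i$ meets $V_e$ but has no contact of $V_e$. The graph $C_i-v$ is connected, and by (G1) none of its edges leaves $V_e$. So $V(C_i)\subseteq V_e\cup\{v\}$. The other cycle must then meet all the remaining $4m-1$ gadgets. By the same argument it has a contact of each of them, which is impossible because $4m-1>2m$. Thus each cycle has a contact of every gadget that it meets.

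There are $4m$ gadgets, each of them is met by a cycle, and there are at most $4m$ contacts. It follows that every gadget has exactly one contact and is met by exactly one cycle. It also follows that every vertex of $X$ is incident with four contacts. In particular, both cycles contain $X$, and all their edges at $X$ are contacts.

Consider again a spoke $e=xv$. The cycle that meets $V_e$ contains all of $V_e$, and an even number of its edges leave $V_e$. One of these edges is the contact. The others end at $v$, so there are at most two of them, and by parity there is exactly one. Hence the cycle passes through $V_e$ along a single path with vertex set $V_e$. By (G3) and (G1), the contact of $V_e$ ends at $x$ or at $x_0$.

A vertex $x'\in X\setminus\{x_0\}$ is incident with contacts of four different gadgets. By the previous paragraph, these can only be the gadgets of the four spokes at $x'$. The contacts of the four gadgets of spokes at $x_0$ end at $x_0$. So for every spoke $e=xv$, the contact of $V_e$ ends at $x$, and exactly one of the cycles contains a path as in (G2).

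Every edge of $C_1$ or $C_2$ outside these paths has both endpoints in $M$ and is therefore a link. Replacing each of the paths by its spoke gives complementary cycles of $S(T)$. $\square$

**Theorem 10.** For every $k\ge 19$, there is a $k$-tree on $8k^2-25k+25$ vertices whose vertex set is covered by two cycles, and in which any two cycles covering the vertex set have exactly $k-1$ common vertices. In particular, Conjecture 1 is false for every $k\ge 19$.

*Proof.* The $k$-tree $G_k$ is $k$-connected by Proposition 3. Let $C$ and $D$ be expansions of the two cycles in (1). They cover $V(G_k)$.

Suppose that $C^*$ and $D^*$ cover $V(C)\cup V(D)=V(G_k)$. By Lemma 9, they are expansions of complementary cycles, so they have no common vertex in any gadget. Lemma 8 now gives $V(C^*)\cap V(D^*)=X$, and $|X|=k-1$. $\square$

## 4 Remarks on paths

Hippchen [9] conjectured that any two longest paths of a $k$-connected graph share at least $k$ vertices. This would follow from the version of Conjecture 1 for paths, by the count given in Section 1. That version is false as well. The proof uses the usual passage between paths and cycles through a universal vertex (see [8]).

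**Corollary 11.** For every $k\ge 18$, there is a $k$-tree whose vertex set is covered by two paths, and in which any two paths covering the vertex set have exactly $k-1$ common vertices.

*Proof.* In the construction of $G_{k+1}$, the vertex $x_0$ belongs to the initial clique and to every clique to which a new vertex is joined. Hence $x_0$ is adjacent to all other vertices, and $H=G_{k+1}-x_0$ is a $k$-tree. Deleting $x_0$ from expansions of the cycles in (1) gives two paths that cover $V(H)$.

Let $P_1$ and $P_2$ be any two paths that cover $V(H)$, and assume first that each has an edge. Joining their endpoints to $x_0$ gives two cycles that cover $V(G_{k+1})$. By Theorem 10, these cycles have exactly $k$ common vertices, so $P_1$ and $P_2$ have exactly $k-1$.

If one of the paths were a single vertex, we could extend it to an edge. The case just treated would then give $k-1\le 2$, which is false. $\square$

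## 5 Related results and open questions

Theorem 10 does not refute Smith's conjecture, because the covering cycles of $G_k$ are not longest. By Lemmas 8 and 9, they all have the same length. In the second cycle of (1), replace the path $x_0\,b_1\,x_1$ by $x_0\,a_1\,h_6\,b_1\,x_1$. The expansion of the resulting cycle has two more vertices than a covering cycle.

The theorem does restrict how Smith's conjecture can be proved. For $k\ge 19$, two cycles with fewer than $k$ common vertices in a $k$-connected graph cannot always be replaced by two cycles of larger total length that retain all their vertices. A proof by rerouting must therefore allow some vertices to be dropped from both cycles. By Corollary 11, the same holds for Hippchen's conjecture when $k\ge 18$.

Let $f(k)$ be the largest integer that can replace the bound $k$ in Conjecture 1. The complete bipartite graph $K_{k,2k}$ shows that $f(k)\le k$. Theorem 2 gives $f(k)=k$ for $k\le 6$, and Theorem 10 gives $f(k)\le k-1$ for $k\ge 19$. We do not know whether $f(k)=k$ for $7\le k\le 18$.

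Our construction loses exactly one vertex. The count in Lemma 9 depends on each gadget having a single neighbor outside itself and $X$, and this limits the connectivity to $|X|+1$. Is $k-f(k)$ bounded? We do not even know whether $f(k)$ grows linearly. The linear bound of Ma, Ning, and Zhao [10] does not transfer directly, since its proof compares lengths and uses that the given cycles are longest.
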